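\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ass}{Ass}
\DeclareMathOperator{\dstab}{dstab}
\DeclareMathOperator{\astab}{astab}
\DeclareMathOperator{\cone}{cone}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vc}{\mathbf c}
\newcommand{\ve}{\mathbf e}
\newcommand{\vp}{\mathbf p}
\newcommand{\vq}{\mathbf q}
\newcommand{\vx}{\mathbf x}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\pp}{\mathfrak p}

\begin{document}

\title[Stability bounds for integral closures of powers]
{A Short Proof of the Stability Bounds for Integral Closures of Powers of Edge Ideals}
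\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mau and Trung bounded the exponents from which the associated primes and the depth of the integral closures of powers of an edge ideal are constant. We give a short proof of both bounds and of their sharpness. It rests on one observation: the depth takes its limit value exactly when the dilated edge polytope contains an integral translate of a fixed polytope.
\end{abstract}

\maketitle

\section*{Introduction}

Let $I$ be a monomial ideal of $R=K[x_1,\ldots,x_r]$, where $K$ is any field, and let $\overline{I^n}$ be the integral closure of $I^n$. Neither $\ass(R/\overline{I^n})$ nor $\depth R/\overline{I^n}$ depends on $n$ once $n$ is large (see \cite{Ra,HT}). The least positive exponents from which they are constant are written $\overline{\astab}(I)$ and $\overline{\dstab}(I)$, respectively.

Mau and Trung \cite{MT} estimated both numbers for the edge ideal
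$$I(G)=(x_ux_v\mid \{u,v\}\in E(G))$$
of a simple graph $G$. Their bounds involve the number $\upsilon(G)$ of vertices and the number $\varepsilon_0(G)$ of leaf edges, that is, of edges containing a vertex of degree one. List the connected components of $G$ as $G_1,\ldots,G_{s+t}$, the first $s$ being bipartite and the last $t$ nonbipartite. For $i\leqslant s$, write $2k_i$ for the length of a longest cycle of $G_i$, with $k_i=1$ for a tree. For $i>s$, write $2k_i-1$ and $2m_i-1$ for the lengths of a longest and of a shortest odd cycle of $G_i$, and let $m$ be the least $m_i$. Put
$$\theta(G)=\begin{cases}
1&\text{if } t=0,\\
j+m&\text{if } t=2j>0,\\
j+1&\text{if } t=2j+1,
\end{cases}$$
and
\begin{align*}
n_0(G)&=\sum_{i=s+1}^{s+t}\bigl(\upsilon(G_i)-\varepsilon_0(G_i)-m_i\bigr)+\theta(G),\\
\phi_0(G)&=\max\{n_0(G')\mid G'\text{ is a union of components of }G\},\\
\phi_1(G)&=\sum_{i=1}^{s+t}\bigl(\upsilon(G_i)-\varepsilon_0(G_i)-k_i\bigr)+\theta(G).
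\end{align*}
Our purpose is to give a simpler proof of the two main theorems of \cite{MT}.

\medskip
\noindent{\bf Theorem \ref{Tdepth}.} {\it Every graph $G$ satisfies $\overline{\dstab}(I(G))\leqslant\phi_1(G)$.}

\medskip
\noindent{\bf Theorem \ref{Tass}.} {\it Every graph $G$ satisfies $\overline{\astab}(I(G))\leqslant\phi_0(G)$.}
\medskip

The same method recovers the cases of equality found in \cite{MT} (Theorem \ref{Tsharp}).

The original proof separates the bipartite components from the others. For this it uses the theorem of Simis, Vasconcelos and Villarreal \cite{SVV}, a binomial expansion of integral closures, and the formulas of \cite{HNTT} for the depth and associated primes of such expansions. The bipartite part is then taken from Trung's work on ordinary powers \cite{Tr}, which depends on Takayama's formula for local cohomology. Ordinary powers are now well understood, through the work of Lam and N.~V.~Trung \cite{LT}, of Lam, N.~V.~Trung and T.~N.~Trung \cite{LTT}, and of Wang and Lu \cite{WL}. For integral closures, Chau, H\`a and Vu \cite{CHV} recently gave a criterion of Hall type for depth zero.

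We use none of these results. Apart from basic commutative algebra, we quote only the polyhedral description of integral closures and the acyclicity criterion for cellular resolutions.

The proof has three steps. First, we cut the $n$-th dilate of the edge polytope $P$ along the integer grid. The resulting complex resolves $R/\overline{I(G)^n}$. Its dimension shows that the depth is at least $s$, and its top cells show that the depth equals $s$ exactly when $nP$ contains an integral translate of an explicit polytope (Proposition \ref{crit}). Second, we write down such a translate for $n=\phi_1(G)$. Third, we obtain the bound for associated primes from the bound for depth by localizing once. Here the identity \eqref{n0} takes the place of the induction and case analysis of \cite[Section 3]{MT}.

Several ingredients have earlier sources. Engstr\"om and Nor\'en \cite{EN} resolve ordinary powers by the same subdivision when its vertices are lattice points. Labels obtained by rounding are used by Jow and Miller \cite{JM} for multiplier ideals, and by Berkesch, Cranton Heller, Smith and Yang \cite{BCSY} for normalizations of toric rings. The translation vector, a cycle together with edges pointing towards it, goes back to Chen, Morey and Sung \cite{CMS}, and versions of it occur in \cite{Tr,MT}. The correction of its parity by a shortest odd cycle is from \cite{MT}. What we add is the criterion read off from the top cells, which handles all components together, and the shorter deductions that follow from it.

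Section 1 fixes notation and states the two quoted results. The criterion is proved in Section 2. Sections 3 and 4 contain the bounds for $\overline{\dstab}(I(G))$ and $\overline{\astab}(I(G))$, and Section 5 treats equality.

\section{Preliminary}

Let $\ve_1,\ldots,\ve_r$ be the unit vectors of $\R^r$ and $\one$ their sum. For $U\subseteq\{1,\ldots,r\}$ and $\vp\in\R^r$, set $\ve_U=\sum_{v\in U}\ve_v$, $\vp(U)=\sum_{v\in U}p_v$ and $|\vp|=p_1+\cdots+p_r$. An inequality between vectors, strict or not, is required to hold in every coordinate.

\subsection{Integral closures}
Let $I$ be generated by finitely many monomials, and let $P$ be the convex hull of their exponent vectors. Then $\overline{I^n}$ is a monomial ideal, and for $\vb\in\N^r$ and $n\geqslant1$ one has (see \cite[Section 1.4]{SH})
\begin{equation}\label{newton}
\vx^{\vb}\in\overline{I^n}\iff \vb\geqslant\vp\ \text{ for some }\vp\in nP.
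\end{equation}

\subsection{Cellular resolutions}
Consider a finite complex of polytopes whose vertices carry labels in $\N^r$. Label each cell $\sigma$ by the coordinatewise maximum $\vb_\sigma$ of the labels of its vertices, the empty cell having label $\zero$. These data define a complex $\mathbb F$ of free $R$-modules. It has one basis element $\sigma$ for each cell, in homological degree $\dim\sigma+1$ and multidegree $\vb_\sigma$, and
$$\partial\sigma=\sum_{\tau\text{ a facet of }\sigma}\pm\,\vx^{\vb_\sigma-\vb_\tau}\,\tau,$$
where the signs are those of the cellular chain complex.

\begin{lem}[{\cite{BS}; see \cite[Proposition 4.5]{MS}}]\label{BS}
Suppose that for each $\vb\in\N^r$ the union of the cells with $\vb_\sigma\leqslant\vb$ is empty or contractible. Then $\mathbb F$ is a free resolution of $R/M$, where $M=(\vx^{\vb_\sigma}\mid \sigma\text{ is a vertex})$.
\end{lem}

\subsection{Graphs and edge polytopes}
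For a graph $G$ we keep the notation of the introduction, and we abbreviate
$$\delta_n(G)=\depth K[x_v\mid v\in V(G)]/\overline{I(G)^n}.$$
This is $0$ for the graph with no vertices. An isolated vertex counts as a tree. It adds $1$ to both $\delta_n(G)$ and $s$, and does not affect $\phi_1(G)$. If every component has at least three vertices, then $\upsilon(G)-\varepsilon_0(G)$ is the number of vertices of degree at least two.

Now let $V(G)=\{1,\ldots,r\}$ be nonempty, with no isolated vertices. The \emph{edge vectors} are the $\ve_f$ with $f\in E(G)$. Denote their convex hull by $P$, the set of their nonnegative combinations by $\cone(G)$, and their linear span by $L$. Thus
$$nP=\{\vp\in\cone(G)\mid |\vp|=2n\}.$$
If $C$ is the vertex set of a cycle, then $\ve_C\in\cone(G)$, since it is half the sum of the edge vectors of that cycle.

Let $(X_i,Y_i)$ be the bipartition of $G_i$ for $i\leqslant s$. A vector is orthogonal to $L$ when its entries at the two ends of each edge add up to zero. Such vectors vanish on the nonbipartite components, and they are precisely the combinations of the $\ve_{X_i}-\ve_{Y_i}$. Hence
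\begin{equation}\label{span}
L=\{\vp\mid \vp(X_i)=\vp(Y_i)\text{ for all } i\leqslant s\},\qquad \dim P=r-s-1.
\end{equation}
Finally, put
$$D=\{\vq\in L\mid \vq\geqslant\zero,\ |\vq|=1\},\qquad
h=\begin{cases}1&\text{if }t>0,\\ 2&\text{if }t=0.\end{cases}$$
By \eqref{span}, $D$ is the convex hull of the vectors
\begin{equation}\label{vertD}
\ve_v\quad(v\in V(G_i),\ i>s),\qquad
\tfrac12(\ve_u+\ve_v)\quad(u\in X_i,\ v\in Y_i,\ i\leqslant s).
\end{equation}
In particular $D$ contains a point $\vq>\zero$, and the largest coordinate that occurs on $D$ is $1/h$.

\section{Resolutions of integral closures of powers of ideals}

This section turns the question of depth into a question about polytopes. We begin with arbitrary monomial ideals.

\begin{thm}\label{Tres}
Let $I$ be a nonzero proper monomial ideal, $P$ the convex hull of the exponents of its minimal generators, and $A$ the affine hull of $nP$, where $n\geqslant 1$. Then
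$$\depth R/\overline{I^n}\geqslant r-1-\dim P.$$
Equality holds if and only if, for some $\va\in\Z^r$, the set $Q_{\va}=\{\vp\in A\mid\vp\geqslant\va\}$ contains a point $\vp>\va$ and is contained in $nP\cap(\va+[0,1]^r)$.
\end{thm}

\begin{proof}
If $nP$ is a single point $\vp$, then $\overline{I^n}$ is principal, equality holds, and $\va=\vp-\one$ is as required. So let $\dim P\geqslant1$.

Subdivide $nP$ by the hyperplanes $p_i=j$, where $1\leqslant i\leqslant r$ and $j\in\Z$. The cells are the polytopes $nP\cap(\va+[0,1]^r)$, $\va\in\Z^r$, and their faces. Label each vertex by rounding its coordinates up. The label of a nonempty cell is then the least integer vector bounding it from above. So for $\vb\in\N^r$, the union of the cells with label at most $\vb$ is
$$\{\vp\in nP\mid \vp\leqslant\vb\}.$$
This set is convex, and by \eqref{newton} it is nonempty exactly when $\vx^{\vb}\in\overline{I^n}$. By Lemma \ref{BS}, $\mathbb F$ is a free resolution of $R/\overline{I^n}$ of length $\dim P+1$. The Auslander--Buchsbaum formula gives the inequality, and shows that equality holds if and only if the last differential of $\mathbb F\otimes_RK$ is not injective.

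That differential sends a cell of top dimension to the signed sum of those of its facets which have the same label. Now a nonempty cell has label $\va+\one$ precisely when it lies in the cube $\va+[0,1]^r$ but in none of the hyperplanes $p_i=a_i$. In particular, a top cell with this label must be $nP\cap(\va+[0,1]^r)$, so different top cells have different multidegrees. The differential therefore has a kernel if and only if it kills a single top cell $\sigma$. If $\sigma$ has label $\va+\one$, this happens exactly when every facet of $\sigma$ lies in one of the hyperplanes $p_i=a_i$. Since $\sigma$ is cut out of $A$ by its facet inequalities, this amounts to $\sigma=Q_{\va}$. Finally, the conditions in the statement say exactly that $Q_{\va}$ is a top cell with label $\va+\one$.
\end{proof}

For edge ideals the criterion takes the following form. When $s=0$ it says that some monomial of degree $2n-1$ lies in the socle; compare \cite[Lemma 5.4]{MT} and \cite[Section 3]{CHV}.

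\begin{prop}\label{crit}
Let $G$ be a nonempty graph without isolated vertices. Then $\delta_n(G)\geqslant s$, and
$$\delta_n(G)=s\iff \va+hD\subseteq nP\ \text{ for some }\va\in\N^r.$$
\end{prop}

\begin{proof}
We apply Theorem \ref{Tres}, where now $A=\{\vp\in L\mid|\vp|=2n\}$ and $r-1-\dim P=s$. If $\va+hD\subseteq nP$, then $\va\in L$ and $|\va|=2n-h$, so that $Q_{\va}=\va+hD$. This set has the required properties, because $hD$ lies in $[0,1]^r$ and contains a positive vector.

Conversely, let $\va$ be as in Theorem \ref{Tres}, and take $\va+\vq\in Q_{\va}$ with $\vq>\zero$. If $\va(X_i)>\va(Y_i)$ for some $i\leqslant s$, then $\vq(Y_i)\geqslant\vq(X_i)+1>1$. Moving all the weight that $\vq$ puts on $Y_i$ to one vertex of $Y_i$ would then give a point of $Q_{\va}$ outside $\va+[0,1]^r$. The opposite inequality is excluded in the same way, so $\va\in L$. Thus $Q_{\va}=\va+cD$, where $c=2n-|\va|$ is a positive integer, even if $t=0$. As $cD\subseteq[0,1]^r$ we have $c\leqslant h$, and so $c=h$. Lastly, $Q_{\va}$ has the same dimension as $nP$, so it contains a relative interior point $\vp$ of $nP$. Then $\zero<\vp\leqslant\va+\one$, whence $\va\in\N^r$.
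\end{proof}

The next consequence is known for all monomial ideals, with $r$ minus the analytic spread in place of $s$ (see \cite[Lemma 1.5]{HT} and \cite{WLW}).

\begin{cor}\label{persist}
For every graph $G$ we have $\delta_n(G)\geqslant s$. If $\delta_n(G)=s$, then $\delta_{n+1}(G)=s$.
\end{cor}

\begin{proof}
Delete the isolated vertices. If no vertex remains, the claims are trivial. Otherwise use Proposition \ref{crit}, adding an edge vector to $\va$ to pass from $n$ to $n+1$.
\end{proof}

\section{The index of depth stability}

We now construct the vector $\va$, one component at a time. Let $\ell_i=2k_i$ for $i\leqslant s$ and $\ell_i=2k_i-1$ for $i>s$, and put
$$w_i=2\bigl(\upsilon(G_i)-\varepsilon_0(G_i)\bigr)-\ell_i.$$
With this notation, the definition of $\phi_1(G)$ reads
\begin{equation}\label{phi1}
2\phi_1(G)-h=\sum_{i=1}^{s+t}w_i+
\begin{cases}2m-1&\text{if $t$ is even and positive},\\ 0&\text{otherwise}.\end{cases}
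\end{equation}

\begin{lem}\label{vector}
For each component $G_i$ with at least one edge, there is an integer vector $\va_i\in\cone(G_i)$ with $|\va_i|=w_i$ such that:
\begin{enumerate}
\item if $i>s$, then $\va_i+\ve_v\in\cone(G_i)$ for all $v\in V(G_i)$;
\item if $i\leqslant s$, then $\va_i+\ve_u+\ve_v\in\cone(G_i)$ for all $u\in X_i$ and $v\in Y_i$.
\end{enumerate}
\end{lem}

\begin{proof}
If $G_i$ is a single edge, take $\va_i=\zero$. If $G_i$ is a larger tree, let $C$ consist of one non-leaf vertex and put $\vc=\zero$. If $G_i$ is not a tree, let $C$ be the vertex set of a cycle of length $\ell_i$ and put $\vc=\ve_C$. For each vertex $z\notin C$ of $G_i$ choose a neighbor $z'$ closer to $C$, and set
$$\va_i=\vc+\sum_z(\ve_z+\ve_{z'}),$$
where $z$ runs over the non-leaf vertices of $G_i$ outside $C$. Then $\va_i\in\cone(G_i)$ and $|\va_i|=w_i$.

If $v$ has distance at least two from $C$, then $z=v'$ indexes a summand, and
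$$\ve_v+(\ve_z+\ve_{z'})=\ve_{z'}+(\ve_v+\ve_z).$$
So by exchanging this summand for another edge vector, we replace $v$ by a vertex two steps closer to $C$. Repeat until the distance is at most one. No summand is needed twice, because the distance keeps decreasing. In case (2) we can move both $u$ and $v$: the first stays in $X_i$ and uses summands with $z\in Y_i$, while the second stays in $Y_i$ and uses summands with $z\in X_i$.

It remains to show that $\vc+\ve_v$, respectively $\vc+\ve_u+\ve_v$, lies in $\cone(G_i)$ when $u$ and $v$ are within distance one of $C$. In a tree, one of $u,v$ is then the vertex of $C$ and the other is adjacent to it, so $\ve_u+\ve_v$ is an edge vector. Otherwise pair $v$, and in case (2) also $u$, with a neighbor on the cycle. What is left of $C$ is an odd cycle minus one vertex, or an even cycle minus one vertex from each side. Both have a perfect matching.
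\end{proof}

\begin{thm}[{\cite[Theorem 4.3]{MT}}]\label{Tdepth}
For every graph $G$ and every $n\geqslant\phi_1(G)$ we have $\delta_n(G)=s$. In particular, $\overline{\dstab}(I(G))\leqslant\phi_1(G)$.
\end{thm}

\begin{proof}
We may suppose that $G$ is nonempty and has no isolated vertices and, by Corollary \ref{persist}, that $n=\phi_1(G)$. Let $\va$ be the sum of the vectors $\va_i$ of Lemma \ref{vector}. If $t$ is even and positive, include the further summand $\ve_C$, where $C$ is the vertex set of a shortest odd cycle of $G$. All summands lie in $\cone(G)$, and $|\va|=2n-h$ by \eqref{phi1}.

Let $\vq$ be one of the vectors \eqref{vertD}, supported on $G_i$. Then $\va_i+h\vq$ either equals $\va_i+\ve_v$ with $i>s$, or lies on the segment from $\va_i$ to $\va_i+\ve_u+\ve_v$ with $i\leqslant s$. In both cases it belongs to $\cone(G)$, and hence so does $\va+h\vq$. As $|\va+h\vq|=2n$, convexity gives $\va+hD\subseteq nP$, and Proposition \ref{crit} applies.
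\end{proof}

\section{The index of stability}

For $S\subseteq V(G)$, let $\pp_S=(x_v\mid v\notin S)$, and let $H_S$ be the graph obtained from $G$ by deleting $S$ and all neighbors of $S$. The first lemma is the usual localization argument (compare \cite[Section 4]{LT} and \cite[Section 3]{MT}).

\begin{lem}\label{local}
The associated primes of $R/\overline{I(G)^n}$ are the ideals $\pp_S$ for which $S$ is independent and $\delta_n(H_S)=0$.
\end{lem}

\begin{proof}
An associated prime is generated by variables and contains $I(G)$, so it is $\pp_S$ for an independent set $S$. Fix such an $S$, let $N$ be its set of neighbors, and write $H=H_S$. Setting $x_v=1$ for $v\in S$ turns $I(G)$ into the ideal
$$J=(x_v\mid v\in N)+I(H)\quad\text{of}\quad R'=K[x_v\mid v\notin S],$$
and by \eqref{newton} it turns $\overline{I(G)^n}$ into $\overline{J^n}$. Hence $\pp_S$ is associated if and only if $\depth R'/\overline{J^n}=0$.

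The variables indexed by $N$ are nilpotent in $R'/\overline{J^n}$, so this depth can be computed over $B=K[x_v\mid v\in V(H)]$. Let $\vb\in\N^N$. If $|\vb|\geqslant n$, then $\vx^{\vb}\in J^n$. If $|\vb|<n$ and $g$ is a monomial of $B$, then \eqref{newton} shows that $\vx^{\vb}g\in\overline{J^n}$ exactly when $g\in\overline{I(H)^{n-|\vb|}}$. Thus, as $B$-modules,
$$R'/\overline{J^n}\cong\bigoplus_{\vb\in\N^N,\ |\vb|<n}B/\overline{I(H)^{n-|\vb|}}.$$
By Corollary \ref{persist}, some summand has depth zero if and only if the one with $\vb=\zero$ does.
\end{proof}

\begin{lem}\label{compare}
If $H$ is a nonempty subgraph of $G$ with no bipartite component, then $\phi_1(H)\leqslant\phi_0(G)$.
\end{lem}

\begin{proof}
Recall that the odd girth of a graph is the length of its shortest odd cycle. Let $\gamma(H)$ be the largest sum of the odd girths of an odd number of distinct components of $H$. The maximum uses all components if their number is odd, and omits one of least odd girth otherwise. So the definition of $n_0$ becomes
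\begin{equation}\label{n0}
2n_0(H)-1=2\bigl(\upsilon(H)-\varepsilon_0(H)\bigr)-\gamma(H).
\end{equation}
Let $G'$ be the union of the components of $G$ that meet $H$. Each of them contains a component of $H$, whose odd girth is at least its own. Hence \eqref{n0} also applies to $G'$, and $\gamma(H)\geqslant\gamma(G')$. Moreover $\upsilon(H)-\varepsilon_0(H)\leqslant\upsilon(G')-\varepsilon_0(G')$, since the two sides count the vertices of degree at least two in $H$ and in $G'$. Therefore $n_0(H)\leqslant n_0(G')\leqslant\phi_0(G)$. Finally $\phi_1(H)\leqslant n_0(H)$, because $k_i\geqslant m_i$ for each component.
\end{proof}

\begin{thm}[{\cite[Theorem 3.8]{MT}}]\label{Tass}
Every graph $G$ satisfies $\overline{\astab}(I(G))\leqslant\phi_0(G)$.
\end{thm}

\begin{proof}
Let $S$ be an independent set, and apply Lemma \ref{local}. If $H_S$ has no vertices, then $\pp_S$ is associated for all $n$. If $H_S$ has a bipartite component, then $\pp_S$ is never associated, by Corollary \ref{persist}. Otherwise $\pp_S$ is associated for all $n\geqslant\phi_0(G)$, by Theorem \ref{Tdepth} and Lemma \ref{compare}.
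\end{proof}

\section{Pseudoforests}

A \emph{pseudoforest} is a graph with at most one cycle in each component. Its edge vectors satisfy very few linear relations, so the condition of Proposition \ref{crit} can be tested coefficient by coefficient. For disjoint odd cycles this idea appears in \cite[Lemma 5.5]{MT}.

\begin{lem}\label{lower}
Let $G$ be a pseudoforest without $4$-cycles. If $\delta_n(G)=s$, then $n\geqslant\phi_1(G)$.
\end{lem}

\begin{proof}
Again we may suppose that $G$ is nonempty and has no isolated vertices. By Proposition \ref{crit} there is $\va\in\N^r$ with $\va+hD\subseteq nP$. Then $|\va|=2n-h$ and $\va\in L$, say $\va=\sum_f\lambda_f\ve_f$ with real coefficients indexed by the edges. Removing leaves one at a time shows that $\lambda_f\in\Z$ if $f$ is on no cycle, and that two consecutive coefficients on a cycle have an integer sum. If $f$ contains a leaf $v$, then $\lambda_f=a_v\geqslant0$.

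Let $f=\{u,v\}$ be a non-leaf edge, and choose edges $\{y,u\}$ and $\{v,z\}$ other than $f$, where $y=z$ is allowed. The vector
$$\vq=\tfrac12(\ve_y+\ve_z)=\tfrac12\bigl(\ve_{\{y,u\}}-\ve_f+\ve_{\{v,z\}}\bigr)$$
lies in $D$, so $\va+h\vq$ is a nonnegative combination of edge vectors. It is also the combination obtained from $(\lambda_f)$ by subtracting $h/2$ at $f$ and adding $h/2$ at two edges that meet $f$. The relations among the edge vectors are spanned by the alternating sums around the even cycles, since these are independent and their number is $|E(G)|-\dim L$. Comparing the two combinations, we find:
\begin{enumerate}
\item[(a)] $\lambda_f>0$ if $f$ is on no even cycle;
\item[(b)] $\lambda_f+\lambda_{f'}>0$ if $f$ and $f'$ are disjoint edges of an even cycle and have opposite signs in its alternating sum.
\end{enumerate}

By (a), each non-leaf edge on no cycle has $\lambda_f\geqslant1$. Next, the coefficients on a cycle of length $\ell$ add up to at least $\ell/2$. Indeed, if $\ell$ is odd, they are positive by (a), and they lie either all in $\Z$ or all in $\frac12+\Z$. If $\ell$ is even, then $\ell\geqslant6$. Number the edges $f_1,\ldots,f_\ell$ cyclically. Each $\lambda_{f_j}+\lambda_{f_{j+3}}$ is an integer, positive by (b), and it suffices to sum over odd $j$.

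The number of non-leaf edges of $G_i$ on no cycle is $\upsilon(G_i)-\varepsilon_0(G_i)-1$ for a tree, and $\upsilon(G_i)-\varepsilon_0(G_i)-\ell_i$ otherwise. Consequently,
\begin{equation}\label{each}
\va(V(G_i))=2\sum_{f\in E(G_i)}\lambda_f\geqslant w_i\quad\text{for every } i.
\end{equation}
Suppose that $t$ is even and positive. The left side of \eqref{each} is even when $G_i$ is bipartite, and odd when $G_i$ has an odd cycle with coefficients in $\frac12+\Z$. Since $|\va|=2n-1$ is odd, one of the $t$ odd cycles must have integer coefficients. For its component, \eqref{each} improves by $\ell_i\geqslant 2m-1$. In every case, summing over $i$ and using \eqref{phi1} gives $2n-h\geqslant2\phi_1(G)-h$.
\end{proof}

\begin{thm}[{\cite[Theorems 5.8 and 5.9]{MT}}]\label{Tsharp}
Every pseudoforest $G$ satisfies $\overline{\astab}(I(G))=\phi_0(G)$. If it has no $4$-cycle, it also satisfies $\overline{\dstab}(I(G))=\phi_1(G)$.
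\end{thm}

\begin{proof}
The second equality follows from Theorem \ref{Tdepth} and Lemma \ref{lower}. For the first, Theorem \ref{Tass} lets us suppose that $\phi_0(G)>1$. Bipartite components do not affect $n_0$, so $\phi_0(G)=n_0(H)$ for a nonempty union $H$ of nonbipartite components. Each of these has a single cycle, which is odd. Hence $H$ has no $4$-cycle and $n_0(H)=\phi_1(H)$. Let $S$ be a maximal independent set of the union of the other components, so that $H_S=H$. By Lemma \ref{local}, Theorem \ref{Tdepth} and Lemma \ref{lower}, the prime $\pp_S$ is associated to $R/\overline{I(G)^n}$ exactly when $n\geqslant\phi_0(G)$. Thus the bound of Theorem \ref{Tass} is attained.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} D. Bayer and B. Sturmfels, {\it Cellular resolutions of monomial modules}, J. Reine Angew. Math. {\bf 502} (1998), 123--140.

\bibitem{BCSY} C. Berkesch, L. Cranton Heller, G. G. Smith and J. Yang, {\it Cellular free resolutions for normalizations of toric ideals}, arXiv:2512.17871.

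\bibitem{CHV} T. Chau, T. H. H\`a and T. Vu, {\it Associated primes and v-numbers of integral closures of powers of edge ideals}, arXiv:2610.31901.

\bibitem{CMS} J. Chen, S. Morey and A. Sung, {\it The stable set of associated primes of the ideal of a graph}, Rocky Mountain J. Math. {\bf 32} (2002), 71--89.

\bibitem{EN} A. Engstr\"om and P. Nor\'en, {\it Cellular resolutions of powers of monomial ideals}, arXiv:1212.2146.

\bibitem{HNTT} H. T. H\`a, H. D. Nguyen, N. V. Trung and T. N. Trung, {\it Symbolic powers of sums of ideals}, Math. Z. {\bf 294} (2020), 1499--1520.

\bibitem{HT} L. T. Hoa and T. N. Trung, {\it Stability of depth and Cohen--Macaulayness of integral closures of powers of monomial ideals}, Acta Math. Vietnam. {\bf 43} (2018), 67--81; arXiv:1706.07603.

\bibitem{JM} S.-Y. Jow and E. Miller, {\it Multiplier ideals of sums via cellular resolutions}, Math. Res. Lett. {\bf 15} (2008), 359--373.

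\bibitem{LT} H. M. Lam and N. V. Trung, {\it Associated primes of powers of edge ideals and ear decompositions of graphs}, Trans. Amer. Math. Soc. {\bf 372} (2019), 3211--3236.

\bibitem{LTT} H. M. Lam, N. V. Trung and T. N. Trung, {\it A general formula for the index of depth stability of edge ideals}, arXiv:2308.15021.

\bibitem{MT} D. H. Mau and T. N. Trung, {\it Stability of associated primes and depth of integral closures of powers of edge ideals}, arXiv:2108.01830.

\bibitem{MS} E. Miller and B. Sturmfels, {\it Combinatorial Commutative Algebra}, Graduate Texts in Mathematics {\bf 227}, Springer, 2005.

\bibitem{Ra} L. J. Ratliff, Jr., {\it On asymptotic prime divisors}, Pacific J. Math. {\bf 111} (1984), 395--413.

\bibitem{SVV} A. Simis, W. V. Vasconcelos and R. H. Villarreal, {\it On the ideal theory of graphs}, J. Algebra {\bf 167} (1994), 389--416.

\bibitem{SH} I. Swanson and C. Huneke, {\it Integral Closure of Ideals, Rings, and Modules}, London Math. Soc. Lecture Note Series {\bf 336}, Cambridge University Press, 2006.

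\bibitem{Tr} T. N. Trung, {\it Stability of depths of powers of edge ideals}, J. Algebra {\bf 452} (2016), 157--187.

\bibitem{WL} Z. Wang and D. Lu, {\it Depth formulas and monotonicity for powers of edge and complementary edge ideals}, arXiv:2612.10682.

\bibitem{WLW} Z. Wang, D. Lu and H. Wang, {\it Stabilization at minimum depth for Noetherian graded families of ideals}, arXiv:2612.03473.

\end{thebibliography}

\end{document}
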